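\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ntr}{\frac{\tr}{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{\bf\large Massless limit of the gaussian + Yang-Mills two matrix model:\\
Wilson loops and the two dimensional master field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large $N$ Wilson loops of the two matrix model with action
$\tr[\frac{m^2}{2}(A_1^2+A_2^2)-\frac14[A_1,A_2]^2]$ as $m\to0$, the regime in
which Krishnaswami's variational estimates fail. The matrices are known to grow
like $R=(3\sqrt2\pi/m)^{1/3}$ and to commute after rescaling. We prove that
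closed loops of size $R$ nevertheless have a non-abelian limit. For every closed
polygon $\gamma$, self-intersecting or not, the Wilson loop of $R\gamma$ tends to
$\int_0^1 3w^2\,\Phi_{12\pi w}(\gamma)\,dw$, where $\Phi_\lambda$ is the master
field of Yang-Mills theory on the plane at coupling $\lambda$. Each point of the
joint spectrum carries a copy of that theory, with coupling proportional to the
local density of eigenvalues. In particular, the limit for a simple loop is an
elementary function of its area, and decays as the inverse cube of the area.
\end{abstract}

KEYWORDS: multi matrix models, Yang-Mills integrals, Hoppe model, large $N$
limit, Wilson loops, master field, Eguchi-Kawai reduction.

\section{Introduction}

The idea that a large $N$ gauge theory can be recovered from an integral over a
few matrices goes back to Eguchi and Kawai \cite{EK}. It requires open Wilson
lines to vanish. In the quenched models \cite{BHN,GK} this is arranged by fixing
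a uniform distribution of eigenvalues by hand. Whether Yang-Mills matrix
integrals obey an area law without such an input has been investigated
numerically \cite{KPS,ABN}. Young and Zarembo \cite{YZ} argued, in a
supersymmetric setting, that a broad dynamical distribution can replace
quenching.

In two dimensions the gauge theory itself is well understood. Its large $N$
Wilson loops were computed by Kazakov and Kostov \cite{KK}, and the master field
was constructed rigorously by Anshelevich and Sengupta \cite{AS} and by L\'evy
\cite{Levy}.

The corresponding matrix integral diverges unless a mass is added. This gives
\begin{equation}\label{action}
S=\tr\Big[\frac{m^2}{2}(A_1^2+A_2^2)-\frac14[A_1,A_2]^2\Big].
\end{equation}
Krishnaswami \cite{Kr} estimated the correlations and Wilson loops of this model
with a wignerian variational ansatz and compared them with Monte-Carlo
measurements. The agreement was good for $m^2\gtrsim1$ and poor for small $m$.
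He also asked how fast the square Wilson loop decays.

The planar free energy of (\ref{action}) is known from the work of Hoppe
\cite{Hoppe} and of Kazakov, Kostov and Nekrasov \cite{KKN}; see also \cite{VZ}.
Berenstein, Hanada and Hartnoll \cite{BHH} found that for small $m$ the rescaled
matrices commute and have a hemispherical joint density. This picture was
developed in \cite{OF,GMV,MM}. Most recently Murali and Vieira \cite{MV} extended
it to general potentials and to connected correlators. For related commutator
models there are bootstrap bounds \cite{KZ} and rigorous low temperature limits
\cite{GMS}.

These strong coupling results concern words of fixed length, whose ordering
becomes irrelevant. Applied to a closed Wilson loop, the commuting picture
returns $1$. It ceases to apply when the loop is as large as the radius $R$ of
the spectrum, since words of length of order $R^2$ then contribute.

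In this paper we find the limit of all polygonal Wilson loops at that scale. It
is a superposition of two dimensional master fields. Thus a local form of
Eguchi-Kawai reduction holds in (\ref{action}), with no quenching or twisting. To
our knowledge this limit has not been obtained before, even for a square.

The proof compares two evolution equations, obtained by stretching a loop out
from a vertical line in the matrix model and in the gauge theory. They agree once
open Wilson lines act as a delta function of their opening. We control the
difference in a norm that is $L^2$ in the opening. A bound on the joint spectral
density, uniform in $m$, makes the comparison stable.

We begin with the statement and with the large $N$ limit at fixed mass.

\section{Large $N$ Limit of the Two Matrix Model}

Let $\langle\cdot\rangle$ be the average over hermitian $N\times N$ matrices
$A_1,A_2$ with weight $e^{-NS}$. For a polygonal path $\gamma$ in the $(s,t)$
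plane with successive edges $(\Delta s_j,\Delta t_j)$, put
\[
U(\gamma)=\prod_j e^{i(\Delta s_jA_1+\Delta t_jA_2)},\qquad
W_m(\gamma)=\lim_{N\to\infty}\Big\langle\Ntr\,U(\gamma)\Big\rangle ,
\]
with the product ordered from left to right. Let $\Phi_\lambda$ be the master
field on the plane, normalized so that a simple loop of area $\mathcal A$ has
$\Phi_\lambda=e^{-\lambda\mathcal A/2}$. Define
\[
R=\Big(\frac{3\sqrt2\,\pi}{m}\Big)^{1/3},\qquad
\sigma(x,y)=\frac3{2\pi}\sqrt{(1-x^2-y^2)_+},\qquad
\rho_0(x)=\int\sigma\,dy=\frac34(1-x^2)_+ .
\]

\begin{theorem}
For every closed polygon $\gamma$ and all real $\xi,\eta$,
\begin{equation}\label{main}
\lim_{m\to0}\lim_{N\to\infty}
\Big\langle\Ntr\,U(R\gamma)\,e^{i\eta A_2/R}e^{i\xi A_1/R}\Big\rangle
=\iint\sigma(x,y)\,\Phi_{8\pi^2\sigma(x,y)}(\gamma)\,e^{i(\xi x+\eta y)}\,dx\,dy .
\end{equation}
In particular,
\begin{equation}\label{main2}
\lim_{m\to0}W_m(R\gamma)=\int_0^1 3w^2\,\Phi_{12\pi w}(\gamma)\,dw .
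\end{equation}
\end{theorem}

Equation (\ref{main2}) is the case $\xi=\eta=0$, with $w=\sqrt{1-x^2-y^2}$. For
the constant loop, (\ref{main}) is the hemisphere law of \cite{BHH}.

Set $X=A_1/R$, $Y=A_2/R$, $h=R^{-2}$ and $\eps=6\pi h^2$. Then
$S=\frac{3\pi}2\tr\big[\eps(X^2+Y^2)-\eps^{-1}[X,Y]^2\big]$. Following Hoppe, we
diagonalize $X$. Given its eigenvalues $x_i$, the matrix $Y$ is gaussian with
variances
\[
\langle|Y_{ij}|^2\rangle=\frac{P(x_i-x_j)}{3N},\qquad
P(x)=\frac{\eps}{\pi(\eps^2+x^2)} .
\]
We also write $P$ for convolution with this kernel. Its Fourier symbol is
$e^{-\eps|\xi|}$.

Integrating out $Y$ leaves a gas of eigenvalues with energy $\pi\eps N^2I$, where
\[
I(\mu)=\frac32\int x^2d\mu+\iint\kappa(x-x')\,d\mu\,d\mu,\qquad
\kappa(x)=\frac1{2\pi\eps}\log\Big(1+\frac{\eps^2}{x^2}\Big).
\]
Since $\hat\kappa(\xi)=(1-e^{-\eps|\xi|})/(\eps|\xi|)>0$, there is a unique
minimizing probability measure, and it is even. The empirical measure of the
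$x_i$ converges to it in probability, by the large deviation principle for such
gases (\cite{BAG,GZ}; see \cite[Section 7]{GMS}). Lemma \ref{density} below shows
that it has a continuous density $\rho$.

We now use Shlyakhtenko's theorem \cite{Sh}: a gaussian band matrix converges in
moments to a semicircular element over the algebra of diagonal matrices. The
limit is a pair of bounded self-adjoint operators, again called $X,Y$, with a
trace $\tau$. The law of $X$ is $\rho\,dx$. Let $\E$ be the conditional
expectation onto functions of $X$, and put $Y(b)=e^{ibX}Ye^{-ibX}$. Then
$\E[Y(b_1)\cdots Y(b_k)]$ is a sum over non-crossing pairings, with contraction
\begin{equation}\label{cov}
\E[Y(b_1)f(X)Y(b_2)](x)=\frac13\int P(x-x')\,e^{i(b_1-b_2)(x-x')}\rho(x')f(x')\,dx' .
\end{equation}
Moreover $\|Y\|^2\le\frac43\|P\rho\|_\infty$.

The convergence extends from moments to holonomies. Expand a holonomy in powers
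of $Y$, leaving the exponentials of $X$ intact. At order $2k$ there are
$(2k-1)!!$ Wick pairings, each bounded by $(P(0)/3)^k$, and path ordering
supplies $1/(2k)!$. So the series converges uniformly in $N$ and in the $x_i$. In
particular $W_m(\gamma)$ exists, and from now on we work at $N=\infty$.

Below, $h$ is small and $C$ denotes constants independent of $h$. We write
$\|\cdot\|_2$ for the norm of $L^2(dx)$ on functions, and for
$\tau(B^*B)^{1/2}$ on operators.

\section{Master Field of Two Dimensional Yang-Mills Theory}

We recall from \cite{Levy} the facts we need. In $U(N)$ Yang-Mills theory on the
plane at coupling $\lambda$, the normalized trace of the holonomy along $\gamma$
converges in probability to $\Phi_\lambda(\gamma)=\Phi_1(\sqrt\lambda\,\gamma)$.
This function is real and bounded by $1$. It is invariant under translation and
reversal of $\gamma$ and under removal of backtracks. It is continuous in
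$1$-variation, hence continuous in $\lambda$ and in the vertices of a polygon.
Also $\Phi_0=1$.

Number the non-horizontal edges of a closed polygon $\gamma$ in order. Edge $j$
covers an interval $I_j$ of heights, has abscissa $s_j(t)$ at height $t$, and has
vertical direction $e_j=\pm1$. For $t\in I_j\cap I_l$, the horizontal chord at
height $t$ between edges $j$ and $l$ splits $\gamma$ into two loops $\gamma'$ and
$\gamma''$. The next identity is the planar form of the Feynman rules in partial
axial gauge, which were justified by Nguyen \cite{Ng}. We include a derivation.

\begin{lemma}\label{master}
For every closed polygon,
\begin{equation}\label{ym}
\partial_\lambda\Phi_\lambda(\gamma)=\frac12\sum_{j<l}e_je_l\int_{I_j\cap I_l}
|s_j(t)-s_l(t)|\,\Phi_\lambda(\gamma')\,\Phi_\lambda(\gamma'')\,dt .
\end{equation}
\end{lemma}

\begin{proof}
At finite $N$ use the complete axial gauge \cite{GKS,Dr}, based on a line $s=-c$
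to the left of $\gamma$. Horizontal edges have trivial holonomy. The holonomy
along edge $j$ solves a Stratonovich equation driven by a hermitian gaussian
martingale $B_j(t)$, the integral of white noise between the base line and the
edge. The entries $(B_j)_{ab}$ and $(B_l)_{ba}$ have covariation
$\frac\lambda N(c+\min(s_j,s_l))\,dt$, and the other covariations vanish.

Cut the plane into thin horizontal strips, with all vertices on their boundaries.
Replace each crossing of a strip by $\exp(ie_j\Delta B_j)$. By the Wong-Zakai
theorem these products converge in probability to the holonomies, uniformly in
their endpoints. The expected trace of the product is a gaussian integral with
covariance proportional to $\lambda$. Its $\lambda$ derivative is therefore a sum
of contractions between factors in a common strip, and each contraction splits
the normalized trace into two. Letting the width of the strips tend to zero, we
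get for the expected Wilson loop $\Phi^N_\lambda$
\[
\partial_\lambda\Phi^N_\lambda(\gamma)=-\frac12\sum_{j,l}e_je_l\int_{I_j\cap I_l}
\big(c+\min(s_j,s_l)\big)\Psi_{jl}(t)\,dt .
\]
Here $\Psi_{jj}=\Phi^N_\lambda(\gamma)$. For $j\ne l$, $\Psi_{jl}$ is the expected
product of the normalized traces along $\gamma'$ and $\gamma''$.

The $\Psi_{jl}$ are gauge invariant and the formula holds for all large $c$, so
the coefficient of $c$ vanishes. A base line $s=c$ on the right gives the same
formula with weight $c-\max(s_j,s_l)$. Averaging the two formulas gives the
weight $-\frac12|s_j-s_l|$. Now integrate in $\lambda$ and let $N\to\infty$.
\end{proof}

The loops $\gamma',\gamma''$ lie in the convex hull of $\gamma$ and have no more
non-horizontal edges than $\gamma$. Iterating (\ref{ym}), we see that each
$\partial_\lambda^k\Phi_\lambda$ is bounded uniformly over polygons with a bounded
number of edges in a bounded region. Hence $\partial_\lambda\Phi_\lambda$, a
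uniform limit of difference quotients, is also continuous in $\lambda$ and in the
vertices.

For $0\le\theta\le1$ define
\[
\cG^\theta_\gamma(q,x)=\int\sigma(x,y)\,\Phi_{8\pi^2\theta\sigma(x,y)}(\gamma)\,e^{iqy}\,dy .
\]
This vanishes for $|x|\ge1$.

\begin{lemma}\label{decay}
Uniformly in $\theta$ and over such polygons,
\[
|\cG^\theta_\gamma|+|\partial_\theta\cG^\theta_\gamma|\le C(1+|q|)^{-3/2},
\qquad |\partial_x\cG^\theta_\gamma|\le C .
\]
\end{lemma}

\begin{proof}
Both $\cG$ and $\partial_\theta\cG$ have the form $\int\psi(\sigma)e^{iqy}dy$,
where $\psi(0)=0$ and $\psi$ has bounded $C^3$ norm. The last bound follows from
$\int|\partial_x\sigma|\,dy\le\frac32$.

For the decay, write $\psi(\sigma)=\psi'(0)\sigma+\chi(\sigma)$ and
$r=\sqrt{1-x^2}$. We have $\int\sigma e^{iqy}dy=3rJ_1(rq)/(2q)=O(|q|^{-3/2})$.
Next, $\partial_y\chi(\sigma)=-\frac9{4\pi^2}\,y\,\chi'(\sigma)/\sigma$ for
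$|y|<r$. The function $\chi'(\sigma)/\sigma$ is Lipschitz in $\sigma$, and
$\sigma$ is unimodal in $y$. So $\partial_y\chi(\sigma)$ has bounded total
variation on the real line, and $\chi$ contributes $O(q^{-2})$.
\end{proof}

We now return to the matrix model and study its spectrum.

\section{Eigenvalue Densities for Small Mass}

The parabolic limit of $\rho$ is known \cite{BHH,OF}. We need it with error
bounds.

\begin{lemma}\label{density}
The minimizer of $I$ has a continuous density $\rho$ supported in $[-1,1]$, and
\[
\|\rho-\rho_0\|_2\le Ch^2,\qquad \|\rho-\rho_0\|_\infty\le Ch .
\]
\end{lemma}

\begin{proof}
The minimizer $\mu$ satisfies the variational conditions for the ordinary
logarithmic energy in the external field
$\frac{3\pi\eps}2x^2+\int\log(\eps^2+(x-x')^2)\,d\mu(x')$. This field is real
analytic and grows quadratically. For such fields the equilibrium measure has a
continuous, compactly supported density \cite{DKM}. So $\varphi=\kappa*\rho$ is
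continuous, and for some constant $c$
\[
\varphi(x)\ge c-\tfrac34x^2,\qquad\text{with equality on the support of }\rho .
\]

The kernel $\kappa$ is convex on each half line, so $\varphi$ is convex off the
support. In a bounded gap $\varphi$ would lie below its chord, hence below the
parabola. Thus the support is an interval $[-b,b]$. Since
$1=\int\varphi\ge\int_{-b}^b\frac34(b^2-x^2)\,dx=b^3$, we have $b\le1$.

For $x>b$, $\varphi$ is convex and decreasing, and lies above the parabola that it
touches at $b$. So $\varphi$ is $\frac32$-Lipschitz on the whole line. It is
unimodal with integral one, whence $\|\varphi\|_\infty+\|\varphi'\|_2\le C$. The
inequality $1\le1/\hat\kappa(\xi)\le1+\eps|\xi|$ then gives
\begin{equation}\label{rhophi}
\|\rho-\varphi\|_2\le\eps\|\varphi'\|_2\le C\eps .
\end{equation}

Since $\rho=0$ beyond $b$, (\ref{rhophi}) and the Lipschitz bound imply
$\varphi(b)\le C\eps^{2/3}$. Integrating over $[-b,b]$ gives
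\[
1+O(\eps)=2bc-\tfrac12b^3=b^3+2b\,\varphi(b).
\]
Hence $1-b=O(\eps^{2/3})$ and $c=(2+b^3)/(4b)+O(\eps)=\frac34+O(\eps)$. With
(\ref{rhophi}) this proves the $L^2$ bound. It also shows that
$\|\varphi-\rho_0\|_\infty\le C\eps^{2/3}$.

For the uniform bound let $\Lambda$ be the Fourier multiplier $|\xi|$. The formula
for $\hat\kappa$ says that $\rho=P\rho+\eps\Lambda\varphi$, that is,
\[
\rho-\varphi=P(\rho-\varphi)+(P\varphi-\varphi)+\eps\Lambda\varphi .
\]
The first term is $O(\sqrt\eps)$ by (\ref{rhophi}) and Cauchy-Schwarz. The second
is $O(\eps|\log\eps|)$. For the third, use
\[
\Lambda\varphi(x)=\frac1\pi\int_0^\infty
\frac{2\varphi(x)-\varphi(x+r)-\varphi(x-r)}{r^2}\,dr,\qquad|x|<b .
\]
The numerator is at most $\frac32r^2$, with equality for $r\le b-|x|$. Its modulus
is at most $C\min(r,1)$. So $\Lambda\varphi\le C$ on $(-b,b)$, and
$\Lambda\varphi\ge-C|\log\eps|$ for $|x|\le b-\eps$. For $|x|>b-\eps$ we simply use
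$\rho-\varphi\ge-\varphi\ge-C\eps^{2/3}$. Altogether
$\|\rho-\varphi\|_\infty\le C\sqrt\eps$.
\end{proof}

Next we consider the spectrum of $Y+\beta X$, conditioned on $X$. Put $a=\rho/3$,
$z=y+ih$ and $v=a\,\E[(Y+\beta X-z)^{-1}]$. Summing the non-crossing pairings
gives the usual Dyson equation \cite{Sh},
\begin{equation}\label{dyson}
v=-\frac aH,\qquad H(x)=z-\beta x+Pv(x),\qquad\im H\ge h .
\end{equation}
Equations of this type are studied in \cite{AEK}, from which we borrow the use of
the imaginary part as a positive supersolution. Here the kernel $P$ degenerates as
$h\to0$, and we need estimates that are uniform in this limit.

\begin{lemma}\label{bound}
For $|\beta|\le L$ we have $|v(x)|\le C(1+|y|)^{-1}$, with $C$ depending only on $L$.
\end{lemma}

\begin{proof}
The imaginary part of (\ref{dyson}) is
\begin{equation}\label{imH}
\im H=h+P\big(a|H|^{-2}\im H\big).
\end{equation}
For $|x-x_0|\le\eps$ we have $P(x-\cdot)\ge\frac13P(x_0-\cdot)$, so
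$\im H(x)\ge\frac13\im H(x_0)$. Also $P(x-x_0)\ge1/(2\pi\eps)$. Evaluating
(\ref{imH}) at $x_0$ therefore gives
\begin{equation}\label{local}
\int_{|x-x_0|\le\eps}a|H|^{-2}\,dx\le6\pi\eps .
\end{equation}
By Cauchy-Schwarz the integral of $|v|$ over each such interval is at most
$C\eps$. Hence $P|v|\le C$. Since $|P'|\le P/\eps$, also $|H'|\le C/\eps$.

Suppose $\delta=|H(x_0)|\le1$. Then $|H|\le C\delta$ for $|x-x_0|\le\eps\delta$.
By (\ref{local}), $a(x)\le C\delta$ at some point of this interval. Lemma
\ref{density} and $\delta\ge h$ give $a(x_0)\le C\delta+Ch\le C\delta$, so
$|v(x_0)|\le C$. If $\delta>1$ the same bound is immediate. Finally
$|H|\ge|y|-C$ on $[-1,1]$, which gives the decay in $y$.
\end{proof}

The next lemma shows that a straight Wilson line converges in $L^2$, including
lengths that grow as $h\to0$. This is much stronger than convergence of moments.

\begin{lemma}\label{line}
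As $h\to0$,
\[
\int e^{-2h|q|}\,\Big\|\rho\,\E[e^{iqY}]-\int\sigma(\cdot,y)e^{iqy}dy\Big\|_2^2\,dq\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Take $\beta=0$. For $\alpha\ge0$ let $g(\alpha)$ be the root of $g(z+g)=-\alpha$
with $\im g\ge0$. Put $v_0=g(\rho_0/3)$ and $v_1=g(a)$. The formula for the
Stieltjes transform of a semicircle gives $3v_0=\int\sigma(\cdot,y')(y'-z)^{-1}dy'$.
Since $(Y-z)^{-1}=i\int_0^\infty e^{-iq(Y-z)}dq$, Plancherel's theorem reduces the
claim to $\int\|v-v_0\|_2^2\,dy\to0$.

Let $H_1=z+v_1$ and $\omega_1=\sqrt a/|H_1|$. Then
$\im H_1=h+\omega_1^2\im H_1$, so $\omega_1\le1$. It follows that
$|v_1|\le\min(\sqrt a,|H_1|)$. Therefore
\[
|H_1|\ge|z|/2,\qquad \omega_1\le1-h/C,\qquad |v_1|\le C(1+|y|)^{-1}.
\]
The last bound holds for $v_0$ too, and for $v$ by Lemma \ref{bound}. All three
functions vanish for $|x|>1$. By dominated convergence it suffices to show
$\|v-v_0\|_2\to0$ for each fixed $y\ne0$.

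We have $|g'(\alpha)|=|z^2-4\alpha|^{-1/2}\le(2h|y|)^{-1/2}$ and
$\|Pf-f\|_2\le\eps\|f'\|_2$. By Lemma \ref{density}, the function $r=Pv_1-v_1$
satisfies
\[
\|v_1-v_0\|_2+\|r\|_2\le Ch^{3/2}|y|^{-1/2}.
\]

Let $\omega=\sqrt a/|H|$. By (\ref{imH}), the symmetric positive kernel
$\omega P\omega$ maps $\omega\im H$ to a smaller function. Schur's test gives
$\|\omega P\omega\|\le1$ on $L^2(dx)$. As $0\le P\le1$, also $\|P\omega\|\le1$. The
difference $d=v-v_1$ satisfies
\[
d=\frac a{HH_1}(Pd+r).
\]
Applying $P$, we get $\|Pd\|_2\le(1-h/C)(\|Pd\|_2+\|r\|_2)$. Hence
$\|Pd\|_2\le C\|r\|_2/h\to0$. Finally
$|d|=|v|\,|Pd+r|/|H_1|\le C|Pd+r|/|y|$, so $\|d\|_2\to0$.
\end{proof}

We now have what is needed to compare the Wilson loops of the two theories.

\section{Gaussian $+$ Yang-Mills Model in the Massless Limit}

\subsection{Open Lines in Axial Gauge}

A \emph{chain} $\gamma$ is a finite sequence of oriented non-horizontal segments,
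each taken up to vertical translation. We start the first at height $0$, and each
later one at the height where its predecessor ends. We parametrize the chain as
$(s(u),t(u))$ by the vertical distance $u\in[0,|\gamma|]$ travelled, and put
$e(u)=t'(u)=\pm1$. The final height $T(\gamma)$ is the \emph{opening}. Joining
consecutive segments horizontally, and returning to the start along a straight
line, gives a closed polygon $\bar\gamma$.

Let $V_\gamma$ be the final value of the unitary solution of
\[
\frac{dV}{du}=\frac ih\,e(u)\,V\,Y\big(s(u)/h\big),\qquad V(0)=1,
\]
and put $F_\gamma=\rho\,\E[V_\gamma]$. For one segment starting at abscissa $s_0$,
with $ds/dt=\beta$ and signed height $hq$,
\begin{equation}\label{segment}
V=e^{is_0X/h}\,e^{iq(Y+\beta X)}\,e^{-i(s_0/h+\beta q)X}.
\end{equation}
These factors telescope. So for a closed polygon based at the origin,
$U(R\gamma)$ is the operator $V$ of the chain of its non-horizontal edges.
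Reversing a chain replaces $V_\gamma$ by $V_\gamma^*$ and $F_\gamma$ by its complex
conjugate.

Fix $n$ and $L$. Let $\cC$ be the set of chains of at most $n$ segments that lie
in $|s|\le L$, each with vertical extent at most $L$ and $|\beta|\le L$. Constants
may now depend on $n$ and $L$. The set $\cC$ is closed under reversal and under
passing to a piece $\gamma[u,u']$. It is also closed under deleting
$\gamma[u,u']$, provided $u$ and $u'$ lie on different segments. We abbreviate
$V_{uu'}=V_{\gamma[u,u']}$ and $F_{uu'}=F_{\gamma[u,u']}$.

For a function $g(u,x)$ along a chain, define
\[
\|g\|_*^2=\frac1h\int\|g(u,\cdot)\|_2^2\,du .
\]
On each segment, $du/h$ is Lebesgue measure in $q=t(u)/h$. Thus $\|\cdot\|_*$ is an
$L^2$ norm in the opening, measured in units of $h$.

\begin{lemma}\label{planch}
For $\gamma\in\cC$, any $g$ and any operator $B$,
\begin{equation}\label{P}
\Big\|\frac1h\int V_{0u}\,g(u,X)\,du\Big\|_2\le C\|g\|_*,\qquad
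\big\|r\mapsto\rho\,\E[BV_{0r}]\big\|_*\le C\|B\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The second inequality is dual to the first. For the first it suffices to treat
one segment. In (\ref{segment}), discard the unitary factors on the left and
absorb the right factor into $g$. We must then estimate
\[
\Big\|\int e^{iq(Y+\beta X)}g(q,X)\,dq\Big\|_2^2
=\int\rho(x)\,dx\int|\tilde g(y,x)|^2\mu_x(dy).
\]
Here $g$ is supported in $|q|\le L/h$, $\tilde g=\int e^{iqy}g\,dq$, and $\mu_x$ is
the probability measure with $\int f\,d\mu_x=\E[f(Y+\beta X)](x)$.

Let $g_1=e^{h|q|}g$, and let $\Pi$ be the Poisson kernel of width $h$ in the
variable $y$. Then $\tilde g=\Pi*\tilde g_1$, so
$|\tilde g|^2\le\Pi*|\tilde g_1|^2$. By Lemma \ref{bound},
$\rho(x)(\Pi*\mu_x)(y)=\frac3\pi\im v(x)\le C$. The right side is therefore at most
$C\iint|\tilde g_1|^2dy\,dx\le Ce^{2L}\iint|g|^2dq\,dx$.
\end{proof}

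Taking $B=1$ and using reversal, we obtain
\begin{equation}\label{apriori}
\|u\mapsto F_{uu'}\|_*\le C\qquad\text{for each fixed }u' .
\end{equation}

Now deform a chain horizontally within $\cC$, so that its abscissa is
$s_\theta(u)$, with velocity $\nu(u)=\partial_\theta s_\theta(u)$. By (\ref{cov}),
the contraction of two points $u<u'$ applies to $\rho f$ the Fourier multiplier
$\frac13e^{-\eps|\xi-b|}$, where $b=(s_\theta(u)-s_\theta(u'))/h$.

The expansion of $\E[V_{0r}]$ in non-crossing pairings converges absolutely and
can be differentiated termwise. The derivative marks one pair $(u,u')$. The
pairings inside it sum to $\E[V_{uu'}]$. Those outside sum to the expectation of
the remaining word, with a function of $X$ inserted at the cut. Using
$\eps/3=2\pi h^2$, we find the exact equation
\begin{equation}\label{flow}
\partial_\theta F_{0r}=\frac{2\pi}h\iint_{0<u<u'<r}e(u)e(u')\,
\rho\,\E\big[V_{0u}\,(MF_{uu'})(X)\,V_{u'r}\big]\,du\,du' ,
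\end{equation}
where $M$ is the Fourier multiplier with symbol
\begin{equation}\label{symbol}
-\big(\nu(u)-\nu(u')\big)\operatorname{sign}(\xi-b)\,e^{-\eps|\xi-b|}.
\end{equation}
Its norm on $L^2(dx)$ is at most $2\sup|\nu|$. Integrate (\ref{flow}) over $x$, and
estimate the $u$ integral by the first inequality in (\ref{P}) together with
(\ref{apriori}). This gives
\begin{equation}\label{thin}
|\partial_\theta\,\tau(V_\gamma)|\le C\sup|\nu| .
\end{equation}

\begin{lemma}\label{comm}
For $\gamma\in\cC$,
$\ \|[V_\gamma,f(X)]\|_2\le Ch^{1/4}(\|f\|_2+\|f'\|_2)$.
\end{lemma}

\begin{proof}
Let $h|\xi|\le1$. Follow $\gamma$ by its reverse, shifted horizontally by
$\theta h\xi$. At $\theta=0$ the operator of this chain is $1$. At $\theta=1$ it is
$V_\gamma e^{i\xi X}V_\gamma^*e^{-i\xi X}$. By (\ref{thin}), applied with $2n$ and
$L+1$, we get $\|[V_\gamma,e^{i\xi X}]\|_2^2\le Ch|\xi|$. The commutator also has
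norm at most $2$. So $\|[V_\gamma,e^{i\xi X}]\|_2\le C(h|\xi|)^{1/4}$ for all
$\xi$. Integrate against $|\hat f(\xi)|$ and apply Cauchy-Schwarz.
\end{proof}

\subsection{Comparison with the Master Field}

For $\gamma\in\cC$ and $0\le\theta\le1$, let $\gamma^\theta\in\cC$ have abscissa
$\theta s(u)$. In this subsection $V_{uu'}$ and $F_{uu'}$ refer to $\gamma^\theta$.
We compare $F_{uu'}$ with
\[
G_{uu'}(x)=\cG^\theta_{\overline{\gamma[u,u']}}(q,x),\qquad q=\frac{t(u')-t(u)}h ,
\]
and define the error
\[
\cD(\theta)=\sup_{\gamma\in\cC}\big\|r\mapsto F_{0r}-G_{0r}\big\|_* .
\]
Reversal conjugates both $F$ and $G$. So $\cD(\theta)$ also bounds
$\|u\mapsto F_{uu'}-G_{uu'}\|_*$ for each fixed $u'$.

\begin{proposition}
$\cD(1)\to0$ as $h\to0$.
\end{proposition}

\begin{proof}
At $\theta=0$ we have $V_{0r}=e^{it(r)Y/h}$ with $|t(r)|\le nL$, and $\Phi_0=1$. So
$\cD(0)\to0$ by Lemma \ref{line}.

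We use (\ref{flow}) with $\nu=s$. Write $\Delta=s(u)-s(u')$, so that
$b=\theta\Delta/h$. The two inequalities (\ref{P}) and Minkowski's inequality in
$u'$ give the following rule. If $MF_{uu'}$ in (\ref{flow}) is changed by
$f_{uu'}$, then the right side changes in norm $\|\cdot\|_*$ by at most
\begin{equation}\label{rule}
C\sup_{u'}\|u\mapsto f_{uu'}\|_* .
\end{equation}
With (\ref{apriori}) and Lemma \ref{decay}, this shows that
$\|\partial_\theta(F_{0r}-G_{0r})\|_*\le C$. In particular $\cD$ is Lipschitz in
$\theta$.

Fix $\theta_0>0$. Below, $o(1)$ is uniform in $\gamma\in\cC$ and
$\theta\in[\theta_0,1]$. We transform the right side of (\ref{flow}) in four steps.

\medskip\noindent{\bf Inner line.}
Let $g_{uu'}=|\Delta|G_{uu'}$ when $u,u'$ lie on different segments, and
$g_{uu'}=0$ otherwise. We replace $MF_{uu'}$ by $g_{uu'}$ and estimate the change
by (\ref{rule}). Replacing $F_{uu'}$ by $G_{uu'}$ costs $C\cD(\theta)$.

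The symbol (\ref{symbol}) differs from $|\Delta|$ by at most
\[
2|\Delta|\,1_{\{\theta|\Delta|\le h|\xi|\}}+|\Delta|\,\eps\,(|\xi|+|\Delta|/h)
\le\frac{Ch}{\theta_0}(1+|\xi|).
\]
By Lemma \ref{decay},
$\|(M-|\Delta|)G_{uu'}\|_2\le C\min\big(h/\theta_0,(1+|q|)^{-3/2}\big)$. This tends
to zero in $L^2(dq)$, so replacing $M$ by $|\Delta|$ costs $o(1)$.

If $u,u'$ lie on the same segment, then $|\Delta|\le L\min(2,h|q|)$. So
$\||\Delta|G_{uu'}\|_2\le C\min(1,h|q|)(1+|q|)^{-3/2}$, which also tends to zero in
$L^2(dq)$. The total cost of this step is $C\cD(\theta)+o(1)$.

\medskip\noindent{\bf Moving the insertion.}
We move $g_{uu'}(X)$ to the left of $V_{0u}$. For fixed $u'$, Lemmas \ref{decay} and
\ref{comm} give
\[
\Big\|\frac1h\int_0^{u'}e(u)\,[V_{0u},g_{uu'}(X)]\,du\Big\|_2
\le C\int\min\big(h^{1/4},(1+|q|)^{-3/2}\big)\,dq=o(1).
\]
This operator does not depend on $r$. By the second inequality in (\ref{P}), the
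cost is $o(1)$. The expectation in (\ref{flow}), with its factor $\rho$, has now
become $g_{uu'}F_{\rm out}$. Here ``out'' denotes the chain consisting of the piece
$[0,u]$ followed by the piece $[u',r]$.

\medskip\noindent{\bf Outer line.}
Where $g_{uu'}\ne0$, the chain with the piece $[u,u']$ deleted belongs to $\cC$.
Hence $\|r\mapsto F_{\rm out}-G_{\rm out}\|_*\le\cD(\theta)$. Lemma \ref{decay} gives
$h^{-1}\int\|g_{uu'}\|_\infty\,du\le C$. So replacing $F_{\rm out}$ by $G_{\rm out}$
costs $C\cD(\theta)$. We are left with
\[
J(r,x)=\frac{2\pi}h\iint_{0<u<u'<r}e(u)e(u')\,g_{uu'}(x)\,G_{\rm out}(x)\,du\,du' .
\]

\medskip\noindent{\bf Recovering the gauge theory equation.}
We claim that $\|J-\partial_\theta G_{0r}\|_*=o(1)$. Put $p=t(r)/h$. The outer chain
has opening $h(p-q)$. By Lemma \ref{decay}, both $J$ and $\partial_\theta G_{0r}$
vanish for $|x|\ge1$ and are bounded by $C(1+|p|)^{-3/2}$. It therefore suffices to
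show that their difference tends to zero along every sequence of data
$(\gamma,r,\theta,x)$ with $h\to0$ and $p$ bounded.

Pass to a subsequence along which $p$, $\theta$, $x$, and the endpoints and slopes
of the segments of $\gamma[0,r]$ all converge. The limiting chain has zero opening.
Call its closed polygon $\gamma_\infty$.

For $u$ on segment $j$ and $u'$ on segment $l>j$, use the variables $t=t(u')$ and
$q$, so that $du\,du'/h=dq\,dt$. For almost every $t$, the indicator function of
the domain of integration tends, for each $q$, to $1_{I_j\cap I_l}(t)$. On this
domain the closed inner and outer polygons tend to the loops $\gamma',\gamma''$ of
Lemma \ref{master} for $\gamma_\infty$. By continuity of $\Phi$ and dominated
convergence,
\begin{align*}
J\longrightarrow\;&2\pi\sum_{j<l}e_je_l\int_{I_j\cap I_l}|s_j-s_l|
\int\cG^\theta_{\gamma'}(q,x)\,\cG^\theta_{\gamma''}(p-q,x)\,dq\,dt\\
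=\;&4\pi^2\int\sigma^2e^{ipy}\sum_{j<l}e_je_l\int_{I_j\cap I_l}|s_j-s_l|\,
\Phi_\lambda(\gamma')\Phi_\lambda(\gamma'')\,dt\,dy ,
\end{align*}
where $\lambda=8\pi^2\theta\sigma(x,y)$. By (\ref{ym}) this equals
\[
\int8\pi^2\sigma^2\,(\partial_\lambda\Phi_\lambda)(\gamma_\infty)\,e^{ipy}\,dy
=\partial_\theta\cG^\theta_{\gamma_\infty}(p,x).
\]
Since $\partial_\lambda\Phi_\lambda$ is continuous, this is also the limit of
$\partial_\theta G_{0r}$. The claim follows.

\medskip
The four steps give $\|\partial_\theta(F_{0r}-G_{0r})\|_*\le C\cD(\theta)+o(1)$ on
$[\theta_0,1]$, with $C$ independent of $\theta_0$. Integrating and taking the
supremum over $\cC$, we obtain
\[
\cD(\theta)\le\cD(0)+C\theta_0+o(1)+C\int_0^\theta\cD(\theta')\,d\theta' .
\]
Gronwall's inequality gives $\limsup_{h\to0}\cD(1)\le C\theta_0$, and $\theta_0$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of the Theorem]
Base $\gamma$ at the origin. Append to its chain a vertical segment of unit length
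at $s=0$, directed upwards or downwards, and choose $n,L$ so that both chains lie in
$\cC$. Stopping at height $h\eta$ on this segment gives the operator
$U(R\gamma)e^{i\eta Y}$. The corresponding closed polygon tends to $\gamma$, up to
backtracks, as $h\to0$.

Multiply the corresponding $F-G$ by $e^{i\xi x}$ and integrate over $|x|\le1$. The
Proposition shows that $\tau\big(U(R\gamma)e^{i\eta Y}e^{i\xi X}\big)$ converges to
the right side of (\ref{main}) in $L^2_{\rm loc}(d\eta)$. These functions of $\eta$
are uniformly Lipschitz, because $\|Y\|\le C$, and the limit is continuous. Hence
the convergence holds at every $\eta$.
\end{proof}

\subsection{Wilson Loop Operators}

We now evaluate the result for the operators considered in \cite{Kr}, and for
multiply wound loops.

\medskip\noindent{\bf Open lines:}
Let $j(\ell)=3(\sin\ell-\ell\cos\ell)/\ell^3$. The constant loop in (\ref{main})
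gives, for the straight and the L shaped line,
\[
W_{line}(\ell/R)\to j(\ell),\qquad W_L(\ell/R)\to j(\sqrt2\,\ell).
\]
These are the expected consequences of the hemisphere law. Open lines decay on the
short scale $1/R$.

\medskip\noindent{\bf Wilson square:}
A simple polygon $\gamma$ of area $\mathcal A$ has
$\Phi_{12\pi w}(\gamma)=e^{-6\pi w\mathcal A}$. So, whatever its shape,
\begin{equation}\label{simple}
\lim_{m\to0}W_m(R\gamma)=\frac6{K^3}\Big[1-e^{-K}\Big(1+K+\frac{K^2}2\Big)\Big],
\qquad K=6\pi\mathcal A .
\end{equation}
For a square of side $\ell R$ we have $K=6\pi\ell^2$. The limit is positive and
strictly decreasing in $\ell$. It behaves as
\[
1-\frac{9\pi}2\ell^2+\cdots\quad(\ell\to0),\qquad\qquad
\frac1{36\pi^3\ell^6}\quad(\ell\to\infty).
\]
This gives the rate of decay asked about in \cite{Kr}, for the model itself in the
massless scaling limit. The power law comes from the rim of the eigenvalue disc,
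where the coupling vanishes.

The wignerian ansatz behaves quite differently. It makes $A_1$ and $A_2$ free, so
it predicts $W_{square}=2W_{line}^2-W_{line}^4$. This oscillates with an $l^{-3}$
envelope, on a scale that stays of order one as $m\to0$. In the model, a square of
fixed side $l$ has $|1-W_{square}(l)|\le Cl/R\to0$, as we see by flattening it
and applying (\ref{thin}).

\medskip\noindent{\bf Multiply wound loops:}
Let $\gamma$ be simple with area $\mathcal A$. The numbers $\Phi_\lambda(\gamma^k)$
are the moments of the law $\nu_{\lambda\mathcal A}$ of free unitary Brownian motion
at time $\lambda\mathcal A$ \cite{Levy}. By (\ref{main2}), the spectral distribution
of $U(R\gamma)$ converges weakly to
\[
\int_0^13w^2\,\nu_{12\pi w\mathcal A}\,dw .
\]
The support of $\nu_t$ is an arc that grows continuously with $t$ and fills the
circle at $t=4$ \cite{Biane}. So the limiting distribution has a gap exactly when
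$\mathcal A<1/(3\pi)$. This is the Durhuus-Olesen transition \cite{DO}, realized in
the two matrix integral.

\section{Summary and Discussion}

We have determined the massless limit of all polygonal Wilson loops of the
gaussian + Yang-Mills two matrix model. Two scales appear. Open lines of length
$1/R$ see commuting matrices with the hemisphere distribution. Closed loops of size
$R$ see two dimensional Yang-Mills theory. Equation (\ref{main}) joins the two: the
point $(x,y)$ of the spectrum carries the master field at coupling
$8\pi^2\sigma(x,y)$.

This value has a heuristic explanation, which was not used in the proof. In the
quenched reduction \cite{GK}, a uniform momentum density $\varrho$ corresponds to a
cell of area $4\pi^2\varrho$. Matching the Yang-Mills action of one cell with
(\ref{action}) gives the coupling $8\pi^2\varrho$. The theorem shows that this rule
holds locally, with $\varrho=\sigma/R^2$ in the original units. A rectangular loop
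can also be read as a Loschmidt echo between $Y$ and $Y(b)$. The exponential decay
at each point of the spectrum is then of the golden rule type, proved for deformed
Wigner matrices in \cite{EHK}.

Our limits are taken in a definite order: first $N\to\infty$, then $m\to0$, and
only then large area. We have not determined the decay of arbitrarily large loops
at fixed $m$, nor a rate of convergence in $m$. An extension to all rectifiable
loops would need estimates that are uniform in the number of edges.

It is natural to expect (\ref{main}) to hold for the general potentials of
\cite{MV}, with their density in place of $\sigma$ and a suitably normalized
coupling. Our proof does not cover these, since it relies on the action being
quadratic in one of the matrices.

\end{document}
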